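# A direct proof that the pentagonal tensor detects the fourth obstruction to formality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Liu proved that, for a Poincaré duality CDGA with vanishing Bianchi–Massey tensor, the pentagonal tensor vanishes if and only if the Harrison class of $m_4$ does. We give a short elementary proof of their full theorem. Two explicit formulas, from Harrison cycles to pentagonal relations and back, replace their bar–cobar argument. The first is checked by the Leibniz rule, and the second by following a flow around a pentagon in the Petersen graph.

## 1. Introduction

Let $A$ be a connected commutative differential graded algebra (CDGA) over $\mathbb Q$, with cohomology $H$. Crowley and Nordström [CN] defined the Bianchi–Massey tensor $\mathcal F_A$, and Nagy and Nordström [NN] defined the pentagonal tensor. Under a Hodge-type hypothesis, Fiorenza and Lê [FL] showed that $\mathcal F_A$ is equivalent to the Harrison class of the operation $m_3$ of a minimal $C_\infty$-model. Lê [L] asked for a comparison in the next order. The best known result is the following; definitions are recalled in §2.

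**Theorem A** (Yang–Liu [YL, Theorem 1.2]). *Suppose that $H$ is a finite-dimensional Poincaré duality algebra of formal dimension $N\ge2$, with orientation $\varepsilon$, and that $\mathcal F_A=0$. Then there are cochain choices $\mathbf c$ with $\mathcal T_{\mathbf c}=0$, and they all define the same pentagonal tensor $\mathcal P_A:\mathcal D(H)\to H$. The operation $m_3$ can be eliminated. After eliminating it, put $\kappa_4(A)=[m_4]\in H^{4,-2}_{\rm Harr}(H,H)$. The following are equivalent:*

1. *$\mathcal P_A=0$;*
2. *$\varepsilon\mathcal P_A$ vanishes on $\mathcal D^{N+2}(H)$;*
3. *$\kappa_4(A)=0$;*
4. *the minimal $C_\infty$-model of $A$ is isomorphic, by a strictly unital $C_\infty$-isomorphism with identity linear component, to a structure with $m_3=m_4=0$.*

To my knowledge, the proof in [YL] is the only previous one. It works in the commutative bar–cobar resolution of $H$, and proves exactness in each weight by dualizing to the Chevalley–Eilenberg complex of a free Lie algebra. It then chooses lifts of the pentagonal relations, linearizes them, and shows that the resulting map to Harrison homology is well defined and surjective. It also relies on [CN, Lemmas 2.8 and 2.12], on [NN, Corollary 5.2], and on the splitting of the Harrison complex off the Hochschild complex.

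**What is new.** We prove all of Theorem A without any of these ingredients. Beyond the definitions, we use only the two standard facts needed to state the theorem: minimal $C_\infty$-models exist, and a first higher operation that is a coboundary can be eliminated. The comparison comes from the following explicit result, which needs neither Poincaré duality nor finite dimensionality. Write
$$\langle m_4,\;x_0\otimes\dots\otimes x_4\rangle=x_0\,m_4(x_1,\dots,x_4).$$

**Theorem B.** *Let $\Pi$ be the three-term map (8) below. For $z\in\mathcal D(H)$, let $\zeta(z)$ be the sum of the five cyclic rotations of $z$, viewed as a tensor in $H^{\otimes5}$.*

*(i) If $x\in H^{\otimes5}$ is a Harrison cycle, then $\Pi x\in\mathcal D(H)$. For every model with $m_3=0$, with associated cochain choice $\mathbf c$,*
$$\mathcal P_{\mathbf c}(\Pi x)=-\langle m_4,x\rangle .$$

*(ii) If $z\in\mathcal D(H)$, then $\zeta(z)$ is a Harrison cycle and $\Pi\zeta(z)=\frac{25}{2}z$.*

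In particular, we obtain the closed formula
$$\mathcal P_{\mathbf c}(z)=-\tfrac{2}{25}\,\langle m_4,\zeta(z)\rangle. \tag{1}$$

**Borrowed ideas.** As in [YL], we detect $[m_4]$ by pairing it with Harrison cycles. The map $\Pi$ is the cyclic sum of [NN, Definition 1.5], with correction terms for nonzero products. The curvature notation of §2.3 follows Quillen [Q]. The Petersen graph with its $S_5$-action is familiar as the space of trees with five leaves [RW], although we need no result about that space.

## 2. Definitions

### 2.1. Signs

Formulas are written as if all variables had even degree. Maps keep their degrees, so an odd map $\gamma$ into $A$ satisfies $\gamma(u)\gamma(v)=-\gamma(v)\gamma(u)$.

Each formula stands for a composite of linear maps, tensor products of maps and permutations of tensor factors, evaluated by the Koszul rule. For example, $\alpha(a)\gamma(u)$ stands for $(-1)^{|a|}\alpha(a)\gamma(u)$. Our computations are identities between such composites, so they hold in all degrees. Symmetry and antisymmetry are meant in the graded sense. We often write $(x_0,\dots,x_r)$ for $x_0\otimes\dots\otimes x_r$.

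### 2.2. The tensors

Let $S$ be the free graded commutative algebra on $H^{>0}$, with product $\odot$. Identifying the units of $H$ and $S$ identifies the symmetric power $\mathcal G^rH$ with the polynomials of length at most $r$ in $S$. Put
$$E=\ker(\mathcal G^2H\to H),\qquad e(a,b)=a\odot b-ab\in E .$$
The map $e$ is symmetric, satisfies $e(1,a)=0$, and induces a projection of $\mathcal G^2H$ onto $E$.

Let $K$ be the kernel of the multiplication $H\otimes E\to S$. Let $\mathcal D(H)$ be the kernel of
$$\mathfrak m:H\otimes\Lambda^2E\to S\otimes E,\qquad a\otimes u\wedge v\mapsto (a\odot u)\otimes v-(a\odot v)\otimes u,$$
where $\Lambda^2$ is the antisymmetric square.

A *cochain choice* $\mathbf c=(\alpha,\gamma)$ consists of two maps. The first is a linear choice $\alpha:H\to A$ of representing cocycles with $\alpha(1)=1$, which we extend to an algebra map $S\to A$. The second is a map $\gamma:E\to A$ of degree $-1$ with $d\gamma=\alpha|_E$. The maps
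$$(\alpha\gamma)(a\otimes u)=\alpha(a)\gamma(u),\qquad (\alpha\gamma^2)(a\otimes u\wedge v)=\alpha(a)\gamma(u)\gamma(v)$$
take closed values on $K$ and $\mathcal D(H)$ respectively. They induce the *uniform triple product* $\mathcal T_{\mathbf c}:K\to H$ and the *pentagonal tensor* $\mathcal P_{\mathbf c}:\mathcal D(H)\to H$.

The *Bianchi–Massey tensor* $\mathcal F_A$ of [CN] is the map induced on $\ker(\mathcal G^2E\to S)$ by $\frac12\bigl(\alpha(u)\gamma(v)+\alpha(v)\gamma(u)\bigr)$, for any cochain choice. The two summands differ by $d(\gamma(u)\gamma(v))$. Thus $\mathcal F_A=0$ says that, for $u_i,v_i\in E$,
$$\sum u_i\odot v_i=0\text{ in }S\quad\Longrightarrow\quad\sum\alpha(u_i)\gamma(v_i)\text{ is exact.}\tag{2}$$

### 2.3. The Hochschild formulas with curvature

Let $R$ be a graded commutative algebra, $M$ an $R$-module, and $\alpha:H\to R$ a linear map of degree zero. Its *curvature* is
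$$\omega(a,b)=\alpha(a)\alpha(b)-\alpha(ab).$$
We use three cases:

- the identity $H\to H$, where $\omega=0$;
- the inclusion $H\to S$, where $\omega=e$;
- a choice of representatives $\alpha:H\to A$, where $\omega=\alpha\circ e$.

For a multilinear map $f$ from $H$ to $M$, abbreviate $f(x_i,x_j,\dots)$ to $f_{ij\dots}$. If $f$ has $n$ arguments, put $\langle f,(x_0,\dots,x_n)\rangle=\alpha(x_0)f_{1\dots n}$. For $f$ with $r-1$ arguments and $x=(x_0,\dots,x_r)$, define
$$
\begin{aligned}
(\delta f)_{1\dots r}&=\alpha(x_1)f_{2\dots r}+\sum_{i=1}^{r-1}(-1)^if(x_1,\dots,x_ix_{i+1},\dots,x_r)+(-1)^r\alpha(x_r)f_{1\dots r-1},\\
\partial x&=\sum_{i=0}^{r-1}(-1)^i(x_0,\dots,x_ix_{i+1},\dots,x_r)+(-1)^r(x_rx_0,x_1,\dots,x_{r-1}).
\end{aligned}
$$
Comparing these formulas term by term gives
$$\langle\delta f,x\rangle=\langle f,\partial x\rangle+\omega_{01}f_{2\dots r}+(-1)^r\omega_{r0}f_{1\dots r-1}.\tag{3}$$
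Direct expansion gives, for bilinear $f$,
$$\delta\omega=0,\qquad(\delta\delta f)_{1234}=\omega_{12}f_{34}-\omega_{34}f_{12}.\tag{4}$$
When $x$ is a sum of elementary tensors, the symbol $\sum$ before such an expression means summation over the terms of $x$.

Let $J_r\subset H^{\otimes r}$ be spanned by the words containing $1$ and the signed shuffles of two nonempty words. The shuffles in $J_2$ are $(a,b)-(b,a)$, and those in $J_3$ are
$$\operatorname{sh}(a;b,c)=(a,b,c)-(b,a,c)+(b,c,a).$$
A *Harrison cochain* is a map $H^{\otimes r}\to H$ that kills $J_r$. As in [YL], Harrison cohomology is computed from these normalized cochains, with differential $\delta$. We call $x\in H^{\otimes(r+1)}$ a *Harrison cycle* if $\partial x\in H\otimes J_{r-1}$. For a Harrison cycle $x$, the term $\langle f,\partial x\rangle$ in (3) vanishes whenever $f$ kills $J_{r-1}$.

### 2.4. Models

A *model* is a strictly unital minimal $C_\infty$-structure $(m_r)$ on $H$, together with a strictly unital $C_\infty$-morphism $(f_r)$ to $A$ that induces the identity on cohomology. We use two standard facts.

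**Transfer** [CG, Theorems 6, 10 and 12]. Models exist.

**Elimination** [K]. Let $r\ge3$, and suppose that $m_j=0$ for $3\le j<r$. Then $m_r$ is a Harrison cocycle. If $m_r=\delta\xi$ for a Harrison cochain $\xi$, there is a strictly unital $C_\infty$-isomorphism, with identity linear component, to a structure with $m_3=\dots=m_r=0$. It is the exponential of the coderivation defined by $\pm\xi$.

Given a model, put $\alpha=f_1$, $\gamma=-f_2$ and $\eta=f_3$. Then $\gamma$ kills $J_2$ and $\eta$ kills $J_3$. The morphism equations in arities two and three are
$$d\gamma=\omega,\qquad d\eta=\delta\gamma+\alpha m_3 .\tag{5}$$
When $m_3=0$, the equation in arity four is
$$(\alpha m_4)_{1234}=(\delta\eta)_{1234}-\gamma_{12}\gamma_{34}+d(f_4)_{1234}.\tag{6}$$

Since $\gamma$ is symmetric, it defines a map on $\mathcal G^2H$. Its restriction to $E$ satisfies $\gamma(e(a,b))=\gamma(a,b)$. By (5), $(\alpha,\gamma|_E)$ is a cochain choice, which we call *associated* with the model.

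## 3. Proof of Theorem B

Apply $\delta$ to the bilinear map $1\otimes e$ with values in the $S$-module $S\otimes E$. This gives $k=\delta(1\otimes e)$, explicitly
$$k(a,b,c)=a\otimes e(b,c)-1\otimes e(ab,c)+1\otimes e(a,bc)-c\otimes e(a,b)\in H\otimes E .$$
For a model with $m_3=0$, equation (5) says that
$$d\eta=(\alpha\gamma)\circ k.\tag{7}$$

**Lemma 1.** *The map $k$ kills $J_3$, and its image is $K$.*

*Proof.* Since $e(1,\cdot)=0$, the map $k$ kills words containing $1$. Also $k(a,b,c)=h(a;b,c)-h(c;a,b)$, where $h(a;b,c)=a\otimes e(b,c)+1\otimes e(a,bc)$ is symmetric in $b,c$. So the six terms of $k(\operatorname{sh}(a;b,c))$ cancel in pairs.

Multiplication $S\otimes E\to S$ sends $k$ to $\delta e=0$, so $\operatorname{im}k\subset K$. Conversely, the kernel of $H\otimes\mathcal G^2H\to\mathcal G^3H$ is spanned by the elements $a\otimes(b\odot c)-c\otimes(a\odot b)$. Write $q\in K$ as a sum of these and project the second factor to $E$. This fixes $q$, and shows that $q\in\operatorname{im}k+1\otimes u$ for some $u\in E$. Then $1\otimes u\in K$, so $u=0$. ∎

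Write $(a\otimes u)\wedge v$ for $a\otimes u\wedge v$, and define $\Pi:H^{\otimes5}\to H\otimes\Lambda^2E$ by
$$\Pi(x_0,\dots,x_4)=x_0\otimes e_{12}\wedge e_{34}+k_{234}\wedge e_{01}+k_{123}\wedge e_{40}.\tag{8}$$

### Proof of (i)

Let $x$ be a Harrison cycle. By (4), $\mathfrak m$ sends the first term of $\Pi x$ to $\langle\delta k,x\rangle$. For $q\in K$ and $v\in E$ we have $\mathfrak m(q\wedge v)=-vq$ in the $S$-module $S\otimes E$. Hence, by (3) and Lemma 1,
$$\mathfrak m\Pi x=\langle\delta k,x\rangle-\sum(e_{01}k_{234}+e_{40}k_{123})=\langle k,\partial x\rangle=0 .$$
So $\Pi x\in\mathcal D(H)$.

Now take a model with $m_3=0$. By (6) and (3), the class $\langle m_4,x\rangle$ is represented by
$$\sum\bigl(\omega_{01}\eta_{234}+\omega_{40}\eta_{123}-\alpha(x_0)\gamma_{12}\gamma_{34}\bigr).$$
The Leibniz rule and (7) give
$$
\begin{aligned}
\omega_{01}\eta_{234}&=d(\gamma_{01}\eta_{234})-(\alpha\gamma^2)(k_{234}\wedge e_{01}),\\
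\omega_{40}\eta_{123}&=d(\gamma_{40}\eta_{123})-(\alpha\gamma^2)(k_{123}\wedge e_{40}).
\end{aligned}
$$
So the representative equals $-(\alpha\gamma^2)(\Pi x)$ plus an exact term. ∎

### Proof of (ii)

Number the factors of $H^{\otimes5}$ by $0,\dots,4$. Embed $H\otimes\Lambda^2E$ in $H^{\otimes5}$ by
$$u\wedge v\mapsto\tfrac12(u\otimes v-v\otimes u),\qquad a\odot b\mapsto\tfrac12(a\otimes b+b\otimes a).$$
Let $t$ be the image of $z\in\mathcal D(H)$. It is symmetric in positions $1,2$ and in positions $3,4$, and it changes sign when these pairs are exchanged. The equation $\mathfrak mz=0$ says that its cyclic sum over positions $0,1,2$ is zero.

**A flow.** The Petersen graph has as vertices the two-element subsets of $\{0,\dots,4\}$, with disjoint subsets adjacent. For an oriented edge $ij\to lm$, let $t(ij,lm)$ be obtained from $t$ by the permutation that moves the factors in positions $1,2,3,4$ to positions $i,j,l,m$. The symmetries of $t$ say that this is well defined and is a flow:
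$$t(P,Q)=-t(Q,P),\qquad\sum_{P\text{ adjacent to }Q}t(Q,P)=0 .$$
Moreover, $\sigma\,t(P,Q)=t(\sigma P,\sigma Q)$ for every permutation $\sigma$. The sum $\zeta=\zeta(z)$ of the five rotations of $t$ is the circulation around a pentagon:
$$\zeta=t(12,34)+t(34,01)+t(01,23)+t(23,40)+t(40,12).\tag{9}$$

**Halving rule.** *Let $\varphi$ be a linear map on $H^{\otimes5}$ that is invariant under the transposition $(ij)$. For every path $ij\to Q\to P$ with $P\ne ij$,*
$$\varphi\,t(Q,P)=\tfrac12\,\varphi\,t(ij,Q).$$
Indeed, $(ij)$ fixes $Q$ and exchanges its two neighbours other than $ij$. The two outgoing values are therefore equal, and their sum is the incoming value.

**The tensor $\zeta$ is a Harrison cycle.** Let $\mu:H^{\otimes5}\to H^{\otimes4}$ multiply the factors in positions $0,1$. It is invariant under $(01)$, and it kills each $t(01,Q)$ by the definition of $E$. By the halving rule, $\mu t$ vanishes on every edge that meets $23$, $24$ or $34$. So (9) gives
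$$y:=\mu\zeta=\mu\,t(40,12).$$
Conservation of the flow at $40$ and at $12$ gives
$$\mu\,t(40,13)=-y,\qquad\mu\,t(30,12)=-y .$$
These two edges are the images of $40\to12$ under $(23)$ and $(34)$. Thus $y=\sum(w,a,b,c)$ is antisymmetric in $a,b,c$.

Since $\zeta$ is invariant under rotation, every term of $\partial\zeta$ is a rotation of $y$:
$$
\begin{aligned}
\partial\zeta&=\sum\bigl(2(w,a,b,c)-(c,w,a,b)+(b,c,w,a)-(a,b,c,w)\bigr)\\
&=\sum\bigl(\tfrac23\,w\otimes\operatorname{sh}(a;b,c)-a\otimes\operatorname{sh}(w;b,c)\bigr).
\end{aligned}
$$
The second equality uses the antisymmetry of $y$. Hence $\partial\zeta\in H\otimes J_3$.

**The value of $\Pi\zeta$.** Put $p(x_0,\dots,x_4)=x_0\otimes e_{12}\wedge e_{34}$. This map is invariant under $(12)$ and $(34)$, and $p(t)=z$. Starting from the edge $12\to34$, apply the halving rule twice in each direction around the pentagon (9). This gives
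$$p(\zeta)=\bigl(1+\tfrac12+\tfrac14+\tfrac14+\tfrac12\bigr)z=\tfrac52z .$$
Expanding $k$ in (8) shows that, modulo $1\otimes\Lambda^2E$,
$$\Pi(x_0,\dots,x_4)\equiv\sum_{i\in\mathbb Z/5}p(x_i,x_{i+1},\dots,x_{i+4}).$$
Therefore $\Pi\zeta\equiv5p(\zeta)=\frac{25}2z$. The difference $\Pi\zeta-\frac{25}2z$ lies in $1\otimes\Lambda^2E$, and it lies in $\ker\mathfrak m$ by (i). But $\mathfrak m(1\otimes u\wedge v)=u\otimes v-v\otimes u$, so $\mathfrak m$ is injective on $1\otimes\Lambda^2E$. The difference is therefore zero. ∎

## 4. Proof of Theorem A

We need two more lemmas. The first is due to Nagy and Nordström [NN, Corollary 5.2]; we include a short proof.

**Lemma 2.** *If $\mathcal T_{\mathbf c}=\mathcal T_{\mathbf c'}=0$, then $\mathcal P_{\mathbf c}=\mathcal P_{\mathbf c'}$.*

*Proof.* Write $\mathbf c=(\alpha,\gamma)$ and $\mathbf c'=(\alpha',\gamma')$. Suppose first that $\alpha=\alpha'$. If $z=\sum a\otimes u\wedge v\in\mathcal D(H)$, then $\mathfrak mz=0$ means that
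$$\sum a\otimes(u\otimes v-v\otimes u)=\sum_i q_i\otimes v_i\qquad\text{with }q_i\in K,\ v_i\in E.$$
Consequently
$$(\alpha\gamma'^2-\alpha\gamma^2)(z)=\tfrac12\sum_i(\alpha\gamma'+\alpha\gamma)(q_i)\cdot(\gamma'-\gamma)(v_i).$$
In each summand the first factor is exact and the second is closed. So $\mathcal P_{\mathbf c}=\mathcal P_{\mathbf c'}$.

In general, write $\alpha'=\alpha+d\lambda$ on $H$. Let $\tilde A=A\otimes\mathbb Q[s,ds]$, where $|s|=0$. Evaluation at $s=0$ and at $s=1$ induce the same isomorphism $H^*(\tilde A)\cong H$. Complete $\tilde\alpha=\alpha+d(s\lambda)$ to a cochain choice $(\tilde\alpha,\tilde\gamma)$ in $\tilde A$. After adding the closed-valued map $\gamma-\tilde\gamma|_{s=0}$ to $\tilde\gamma$, its value at $s=0$ is $\mathbf c$. Its value at $s=1$ is then a choice $(\alpha',\gamma'')$ with the same $\mathcal T$ and $\mathcal P$ as $\mathbf c$. The first case applies to this choice and $\mathbf c'$. ∎

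From now on assume the hypotheses of Theorem A, and extend $\varepsilon$ by zero outside degree $N$.

**Lemma 3.** *Let $r\ge3$ and let $m:H^{\otimes r}\to H$ be homogeneous. If $\varepsilon\langle m,x\rangle=0$ for every Harrison cycle $x\in H^{\otimes(r+1)}$, then $m=\delta\xi$ for a Harrison cochain $\xi$ of the same degree.*

*Proof.* The functional $\varepsilon\langle m,\cdot\rangle$ kills the kernel of
$$\partial:H^{\otimes(r+1)}\to H\otimes\bigl(H^{\otimes(r-1)}/J_{r-1}\bigr).$$
So it equals $\ell\circ\partial$ for a homogeneous functional $\ell$ on the target. By Poincaré duality, $\ell=\varepsilon\langle\xi,\cdot\rangle$ for a Harrison cochain $\xi$. Equation (3) with $\omega=0$ gives $\varepsilon\langle m-\delta\xi,\cdot\rangle=0$. By Poincaré duality again, $m=\delta\xi$. ∎

**Eliminating $m_3$.** Take any model and any Harrison cycle $x\in H^{\otimes4}$. Both $e$ and $\gamma$ kill $J_2$. Applying (3) in $S$ and in $A$ gives
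$$
\begin{aligned}
0=\langle\delta e,x\rangle&=\sum\bigl(e_{01}\odot e_{23}-e_{30}\odot e_{12}\bigr),\\
\langle\delta\gamma,x\rangle&=\sum\bigl(\alpha(e_{01})\gamma(e_{23})-\alpha(e_{30})\gamma(e_{12})\bigr).
\end{aligned}
$$
By (2), $\langle\delta\gamma,x\rangle$ is exact. By (5), it represents $-\langle m_3,x\rangle$. Lemma 3 shows that $m_3$ is a Harrison coboundary, so it can be eliminated.

**The normalized tensor.** For any model with $m_3=0$, equation (7) and Lemma 1 show that $\alpha\gamma$ takes exact values on $K$. The associated choice therefore has $\mathcal T_{\mathbf c}=0$, so such choices exist. By Lemma 2 they all define the same tensor $\mathcal P_A$. In particular, every model with $m_3=0$ computes $\mathcal P_A$.

**The four conditions.** Condition 1 trivially implies condition 2.

Assume condition 2. Since $\mathcal P_A$ has degree $-2$, the functional $\varepsilon\mathcal P_A$ vanishes on all of $\mathcal D(H)$. By Theorem B(i), every Harrison cycle $x\in H^{\otimes5}$ satisfies
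$$\varepsilon\langle m_4,x\rangle=-\varepsilon\mathcal P_A(\Pi x)=0 .$$
Lemma 3 gives $\kappa_4(A)=0$, which is condition 3.

Condition 3 implies condition 4 by elimination.

Finally, assume condition 4. Composing the morphism to $A$ with the inverse of the given isomorphism produces a model with $m_3=m_4=0$. Formula (1) for this model gives $\mathcal P_A=0$, which is condition 1. ∎
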